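\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand\tr{\operatorname{Tr}}
\newcommand\End{\operatorname{End}}
\newcommand\Gal{\operatorname{Gal}}
\renewcommand\P{{\mathbb P}}
\renewcommand\L{{\mathcal L}}
\renewcommand\o{{\mathcal O}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}

\begin{document}

\title[Homomorphisms of Jacobians along Hurwitz schemes]
{Homomorphisms of Jacobians \\ along Hurwitz schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homomorphism of bounded norm between Jacobians of curves
of bounded gonality is induced by a correspondence whose bidegree is
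bounded independently of the genus. For simple coverings of the line of
large genus, all such homomorphisms are described. As an application, for
fixed $n\geq 3$ and large genus, no simple $n$-sheeted covering has real or
complex multiplication by a given order, and no two such coverings have
$(\ell,\dots,\ell)$-isogenous Jacobians for a given prime $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Hurwitz (\cite{Hu}), every homomorphism between
the Jacobians of two curves is induced by a correspondence. The standard
construction uses the theta divisor and produces a correspondence whose
degrees grow with the genus. On the other hand, the known families of
Jacobians of large genus with a prescribed endomorphism or isogeny, such as
those of J.S. Ellenberg (\cite{El}), J.-F. Mestre (\cite{Me}) and B. Smith
(\cite{Sm}), come from coverings of the line and from correspondences of
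small degree.

J.M. Mu\~noz Porras and F.J. Plaza Mart\'{\i}n (\cite{MP}) located the
Hurwitz schemes inside the Sato Grassmannian, with the aim of recognizing
the linear and involutive series of a curve from its $\tau$-function. Here
we study the position of the Hurwitz loci inside the moduli space
${\mathcal A}_g$ of principally polarized abelian varieties. The question is
whether they meet the loci of real and complex multiplication, and whether
they meet their own Hecke translates.

Earlier answers concern either general points or whole families. The
dimension of families of Jacobians with extra endomorphisms is bounded
in~\cite{CGT}. Isogenies of very general Jacobians are treated
in~\cite{BP,MNP}, and those of very general hyperelliptic and $n$-gonal
Jacobians in~\cite{NP}. The papers~\cite{BM,LZ} and the recent
preprint~\cite{Ch} show that Hilbert modular varieties, or other special
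subvarieties, are not generically \emph{contained} in the Jacobian locus.
Zarhin (\cite{Za}) excludes endomorphisms of individual hyperelliptic
Jacobians under a hypothesis on the Galois group of the branch points. The
results below hold at \emph{every} point of the Hurwitz scheme, so that they
also exclude isolated intersections.

The main result is Theorem~\ref{thm:main}. Let $C_1,C_2$ be curves of
gonality at most $n$, and let $\varphi\colon JC_1\to JC_2$ be a homomorphism
with $\varphi^*\theta_2\leq B\,\theta_1$. Then $\varphi$ is induced by a
correspondence both of whose degrees are at most
$$\delta(n,B)\,:=\,n^{74}B^{12}$$
whatever the genera may be.

It follows that endomorphisms obstruct the existence of linear series
(Theorem~\ref{thm:congruence}). If an $n$-sheeted covering of $\P^1$ has large
genus, the minimal polynomial of an endomorphism of bounded norm and degree
has a root modulo a prime dividing $n$. For instance, hyperelliptic,
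trigonal and tetragonal curves with real multiplication by
$\Z[\frac{1+\sqrt5}2]$ have bounded genus, while five-sheeted coverings with
this multiplication exist in arbitrarily large genus.

For simple coverings of large genus, Theorem~\ref{thm:links} describes all
the homomorphisms of bounded norm. They come from curves in
$\P^1\times\P^1$, of degrees at most $B$, over which the two coverings become
isomorphic. Theorem~\ref{thm:disjoint} deduces that, for $n\geq3$ and $g$
large, the Hurwitz locus is disjoint from the locus of multiplication by any
given order other than $\Z$ of a number field, and from its own Hecke
translate at any given prime.

The starting point of the proof is the curve of differences $p-q$ of points
lying in one fibre of the covering. It passes through the origin of the
Jacobian very many times compared with its degree. Lazarsfeld (\cite{La})
used this curve to bound the Seshadri constant of a Jacobian by the
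gonality. We observe that its image under a homomorphism of bounded norm has
the same property, and we then force this image into a small difference
variety, in the spirit of Welters' study of $C-C$ (\cite{We}).

The base field is $\C$. Curves denoted by $C$, $X$, $Y$, $W$ or $\Gamma$ are
smooth, connected and projective. The letters $n\geq2$ and $B\geq1$ stand for
integers.

\section{Correspondences and involutive series}

Let $C_i$ be a curve of genus $g_i$, with Jacobian $(J_i,\theta_i)$. For a
homomorphism $\varphi\colon J_1\to J_2$, let $\varphi^\dagger$ be its adjoint
and let $\|\varphi\|$ be the operator norm of its differential for the metrics
given by the polarizations. Thus $\|\varphi\|^2\leq B$ means that
$B\theta_1-\varphi^*\theta_2$ is nef. Traces are taken on rational homology.
If $\|\varphi\|^2\leq B$, then:
\begin{equation}\label{eq:trace}
2\,(\varphi^*\theta_2\cdot C_1)\,=\,\tr(\varphi^\dagger\varphi)\,\leq\,
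2B\min(g_1,g_2)
\end{equation}
For a covering $\nu$ of degree $r$, the maps $\nu_*$ and $\nu^*$ have norm at
most $\sqrt r$.

\begin{defn}
A correspondence is a divisor $D=\sum m_jD_j$ on $C_1\times C_2$ none of whose
components is a fibre of a projection. For $i=1,2$ we set:
$$\deg_iD:=\sum m_j\deg(D_j/C_i)\qquad |D|_i:=\sum|m_j|\deg(D_j/C_i)$$
and $|D|:=\max(|D|_1,|D|_2)$.
\end{defn}

We write $D(p)$ for the restriction of $D$ to $\{p\}\times C_2$, $D^t$ for the
transpose, and $[D]\colon J_1\to J_2$ for the induced homomorphism. The size
of a divisor on a curve is the sum of the absolute values of its
coefficients, so that $|D|_1$ is the size of $D(p)$ for general $p$. Under
composition, $\deg_i$ is multiplicative and $|\ |_i$ is submultiplicative.
One has $[D^t]=[D]^\dagger$ and $\|[D]\|\leq|D|$, as well as the classical
formula (see \cite{BL}, \S11.5):
\begin{equation}\label{eq:intersection}
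D\cdot E\,=\,\deg_1D\,\deg_2E+\deg_2D\,\deg_1E-\tr([D]^\dagger[E])
\end{equation}
In particular, $D^2\leq2\deg_1D\,\deg_2D$.

\begin{lem}\label{lem:theta}
If $\|\varphi\|^2\leq B$, then for $i=1$ and for $i=2$ there is a
correspondence $D$ with $[D]=\varphi$ and $|D|\leq Bg_i$.
\end{lem}

\begin{proof}
Pull back a general translate of the theta divisor of $J_2$ by the map
$(p,y)\mapsto y-\varphi(p)$, and discard the fibres. By Riemann's theorem the
result induces $\varphi$. Its degrees are at most $g_2$ and
$\varphi^*\theta_2\cdot C_1\leq Bg_2$. For $i=1$, apply this to
$\varphi^\dagger$ and transpose.
\end{proof}

\begin{lem}\label{lem:CS}
Let $\pi\colon C\to\P^1$ have degree at most $n$ and let $\eta\geq n$. Let
$\mu\colon C\to Y$ be the covering defined by the subfield generated by all
the rational functions on $C$ of degree at most $\eta$. Then:
\begin{enumerate}
\item $\pi$ factors through $\mu$, and $g(Y)\leq n\eta$. In particular,
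$\deg\mu\geq2$ if $g(C)>n\eta$.
\item If $E$ is a correspondence on $C'\times C$ with $[E]=0$ and
$|E|_1\leq\eta$, then $E(p)$ is a pull-back by $\mu$ for general $p\in C'$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin the functions to $\C(\pi)$ one at a time. If $F'=F(f)$ has degree $k$
over $F$, the Castelnuovo--Severi inequality (\cite{St}, Theorem~3.11.3) gives
$g(F')\leq k\,g(F)+(k-1)(\eta-1)$. By induction, each of these fields $F$ has
genus at most $([F:\C(\pi)]-1)(\eta-1)$. This proves (1).

For (2), the divisor $E(p)-E(p')$ is the divisor of a function of degree at
most $\eta$, and hence a pull-back by $\mu$. For general $(p,p')$ the supports
of $E(p)$ and $E(p')$ have disjoint images in $Y$, so each of them is a
pull-back.
\end{proof}

We now attach to a covering $\pi\colon C\to\P^1$, of degree $n\geq2$ and genus
$g$, an involutive series which carries a good part of its ramification. The
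divisor $C\times_{\P^1}C-\Delta$ on $C\times C$ is reduced and has degree $n-1$
over $C$. It meets the diagonal $\Delta$ in the ramification divisor of $\pi$,
which has degree $2g+2n-2$. Hence it has a component whose normalization
$(p,q)\colon\Gamma\to C\times C$ satisfies:
\begin{equation}\label{eq:m}
m\,>\,\frac{2ge}{n}
\end{equation}
where $e:=\deg p=\deg q$, $M:=(p,q)^*\Delta$ and $m:=\deg M$. The part of $M$
lying over one point of $\P^1$ has degree at most $n-1$. Therefore:
\begin{equation}\label{eq:many}
\text{the image of $M$ in $\P^1$ has more than $2g/n^2$ points.}
\end{equation}

Join two points of a general fibre of $\pi$ by an edge if they are of the
form $p(t),q(t)$. The connected components of this graph are permuted by the
monodromy, so they define a factorization:
$$\pi\colon C\overset{\nu}\longrightarrow X\overset{\pi'}\longrightarrow\P^1
\qquad r:=\deg\nu\geq2\,,\quad n':=\deg\pi'$$
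Any two points of a general fibre of $\nu$ are joined by a chain of at most
$r-1$ edges.

\begin{defn}
We call $(\Gamma,p,q,M,\nu)$ a ramified series of $\pi$.
\end{defn}

From now on $\pi_i\colon C_i\to\P^1$ is a covering of degree $n_i$, and $A_i$
is a fixed fibre of $\pi_i$.

\begin{lem}\label{lem:short}
Let $\|\varphi\|^2\leq B$, let $(\Gamma,p,q,M,\nu)$ be a ramified series of
$\pi_1$, and let $k\geq2n_1B$ be an integer. Let $\psi\colon\Gamma\to J_2$ be one
of the two maps $t\mapsto\pm\varphi(p(t)-q(t))$. Then there is an effective
divisor $G$ on $\Gamma\times C_2$, containing no fibre $\{t\}\times C_2$, such
that:
$$G(t)\,\sim\,\psi(t)+kA_2\qquad\text{for all }t\in\Gamma$$
\end{lem}

\begin{proof}
Put $d:=\deg\psi^*\theta_2$. Since $\|p^*-q^*\|^2\leq4e$,
formula~(\ref{eq:trace}) gives $d\leq4eBg_1$. By~(\ref{eq:m}) it follows that
$d/m<k$.

Let $\L$ be the pull-back to $\Gamma\times C_2$ of a Poincar\'e bundle,
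normalized to have degree zero on the curves $\Gamma\times\{y\}$. Then
$\L^2=-2d$. Moreover $\L$ is trivial on the subscheme $M\times C_2$, because
$\psi$ vanishes on $M$. Let $R^0,R^1$ be the direct images on $\Gamma$ of
$\L(kA_2)$. The Grothendieck--Riemann--Roch formula gives
$\deg R^1-\deg R^0=d$.

Restricting to $\Gamma\times\{y\}$ for sufficiently many points $y$, one sees
that $R^0$ is a subsheaf, and $R^1$ a quotient, of a direct sum of line
bundles of degree zero. Hence $\deg R^0\leq0$, and $R^1$ modulo torsion has
non-negative degree. So the torsion of $R^1$ has length at most $d$.

The sheaf $R^1$ commutes with base change. Its rank is
$h:=h^1(\psi(t)+kA_2)$ for general $t$, and its restriction to $M$ is free of
rank $h^1(kA_2)$. Its torsion therefore has length at least
$m\,(h^1(kA_2)-h)$. By Riemann--Roch, for general $t$:
$$h^0(\psi(t)+kA_2)\,\geq\,h^0(kA_2)-\frac dm\,\geq\,k+1-\frac dm\,>\,0$$
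Thus $R^0\neq0$. A non-zero rational section of $R^0$ defines $G$, after
the fibres $\{t\}\times C_2$ are removed from its divisor.
\end{proof}

\section{Correspondences of bounded degree}

The main theorem is proved in three steps. First we represent a multiple of
$\varphi$ by a correspondence whose first degree is bounded. Next we bound
the second degree. Finally we remove the multiplier.

\begin{prop}\label{prop:first}
If $\|\varphi\|^2\leq B$, there is an effective correspondence $T$ with
$[T]=n_1\varphi$ and $\deg_1T\leq2n_1^3n_2B$.
\end{prop}

\begin{proof}
Let us say that $a\in J_2$ has length at most $l$ if the class $a+lA_2$ is
effective. Length is subadditive. We claim that $\varphi(n_1x-A_1)$ has length
at most $2n_1^3B$ for every $x\in C_1$. Granting this, the classes
$\varphi(n_1x-A_1)+2n_1^3BA_2$ are cut out by an effective divisor on
$C_1\times C_2$, and $T$ is obtained by discarding its fibres.

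The claim is proved by induction on $n_1$, the case $n_1=1$ being trivial. By
semicontinuity we may take $x$ general. Choose a ramified series of $\pi_1$,
and let $A'$ be the fibre of $\pi'$ with $\nu^*A'=A_1$. Then:
$$n_1x-A_1\,=\,n'\sum_{\nu(x')=\nu(x)}(x-x')\;+\;\nu^*\big(n'\nu(x)-A'\big)$$
Applying Lemma~\ref{lem:short} along a chain of edges, we see that each
$\varphi(x-x')$ has length at most $(r-1)\cdot2n_1B$. Since
$\|\varphi\nu^*\|^2\leq rB$, the induction hypothesis shows that the image of the
last term has length at most $2n'^3rB$. The total length is at most:
$$2n'(r-1)^2n_1B+2n'^3rB\,\leq\,2n_1^2B\,(r-1+n')\,\leq\,2n_1^3B$$
\end{proof}

\begin{prop}\label{prop:second}
Let $T$ be an effective correspondence with $\deg_1T\leq s$ and
$\|[T]\|^2\leq B'$, where $s,B'$ are positive integers. Then there is a
correspondence $D$ with $[D]=n_2[T]$ and:
$$|D|_1\leq2n_2^2s\qquad\qquad|D|_2\leq8n_2^3B'+2n_2^2sB'$$
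\end{prop}

\begin{proof}
We use induction on $n_2$. For $n_2=1$ take $D=0$. If $g_2<2n_2s$, take $n_2$
times the correspondence constructed in Lemma~\ref{lem:theta}, whose degrees
are at most $g_2$ and $B'g_2$.

Assume that $g_2\geq2n_2s$, and choose a ramified series of $\pi_2$. On
$C_1\times\Gamma$ write:
$$T'\,:=\,(1\times p)^*T-(1\times q)^*T\,=\,T_+-T_-$$
with $T_\pm$ effective and without common components. These two divisors have
the same degree $a\leq es$ over $C_1$, and the same degree $b$ over $\Gamma$.

The maps $1\times p$ and $1\times q$ agree on the subscheme $C_1\times M$. The
common part which has been cancelled contains no fibre $C_1\times\{t\}$. Hence
$T_+$ and $T_-$ cut the same divisor on $C_1\times M$, and so:
$$T_+\cdot T_-\,\geq\,mb$$
On the other hand, (\ref{eq:intersection}) gives $T_\pm^2\leq2ab$. As
$[T']=(p^*-q^*)[T]$, it also gives
$-T'^2=\tr([T']^\dagger[T'])\leq8eB'g_2$. Therefore:
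$$2mb\,\leq\,T_+^2+T_-^2-T'^2\,\leq\,4ab+8eB'g_2$$
By~(\ref{eq:m}) we have $m-2a>2eg_2/n_2-2es\geq eg_2/n_2$, and we conclude that
$b\leq4n_2B'$. In other words, $T^t(y)-T^t(y')$ has size at most $8n_2B'$
whenever $y,y'$ are joined by an edge.

Now set $T_X:=(1\times\nu)_*T$ and $D_0:=rT-(1\times\nu)^*T_X$. For general $y$:
$$D_0^t(y)\,=\,\sum_{\nu(y')=\nu(y)}\big(T^t(y)-T^t(y')\big)$$
so that $|D_0|_2\leq8(r-1)^2n_2B'$. Clearly $|D_0|_1\leq2rs$. The
correspondence $T_X$ is effective, with $\deg_1T_X\leq s$ and
$\|[T_X]\|^2\leq rB'$. The induction hypothesis, applied to $\pi'$, gives a
correspondence $D_X$ on $C_1\times X$ with $[D_X]=n'\nu_*[T]$. Then:
$$D\,:=\,n'D_0+(1\times\nu)^*D_X$$
induces $n_2[T]$, and it satisfies:
$$\begin{aligned}
|D|_1&\leq2n_2s+2rn'^2s\leq2n_2^2s\\
|D|_2&\leq8n'(r-1)^2n_2B'+8n'^3rB'+2n'^2srB'\leq8n_2^3B'+2n_2^2sB'
\end{aligned}$$
\end{proof}

\begin{prop}\label{prop:division}
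Assume that $n_1,n_2\leq n$. Let $N\leq\epsilon$ be positive integers and let
$D$ be a correspondence with $|D|\leq\epsilon$ and $[D]=N\varphi$. Then
$\varphi=[D']$ for a correspondence with $|D'|\leq10\,n^8\epsilon^6$.
\end{prop}

\begin{proof}
We may assume that $N\geq2$. Note that $\|\varphi\|\leq\epsilon$. Put
$\tau:=9n^7\epsilon^4$. Suppose that $g_1>\tau$, and choose a ramified series of
$\pi_1$. The essential point is the congruence:
\begin{equation}\label{eq:congruence}
(p\times1)^*D\,\equiv\,(q\times1)^*D\pmod N
\end{equation}
between divisors on $\Gamma\times C_2$.

To prove it, let $k:=2n\epsilon^2$, and let $G$ be given by
Lemma~\ref{lem:short} for $\psi(t)=\varphi(p(t)-q(t))$. Set:
$$H:=G-\Gamma\times kA_2\qquad\quad U:=(p\times1)^*D-(q\times1)^*D-NH$$
For every $t\in\Gamma$, the divisor $U(t)$ is the divisor of a function of degree
at most $2\epsilon+Nkn\leq\eta:=3n^2\epsilon^3$. Let $\mu\colon C_2\to Y$ be the
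covering of Lemma~\ref{lem:CS} for this $\eta$. (It may be an isomorphism.)
Then every $U(t)$ is a pull-back by $\mu$. Hence $U=(1\times\mu)^*u$ for a divisor
$u$ on $\Gamma\times Y$ which contains no fibre $\{t\}\times Y$.

If $t$ lies on $M$, then $U(t)=-NH(t)$. The divisor $H(t)$ is principal, and it
is itself a pull-back by $\mu$ since $kn\leq\eta$. Therefore:
\begin{equation}\label{eq:special}
u(t)\,\equiv\,0\pmod N\qquad\text{for all }t\in M
\end{equation}

Let $u'$ be the union of the components of $u$ whose multiplicity is not
divisible by $N$, and suppose that it is not empty. Let $Z\subset\P^1\times Y$ be
its reduced image under $(\pi_1p)\times1$. The degree $a$ of $Z$ over $\P^1$ is at
most $2n^2\eta$, because $u(t)$ has size at most $2\eta$.

To bound the degree $b$ of $Z$ over $Y$, consider a component of $u'$ which
dominates $Y$. The map $1\times\mu$ is generically \'etale over it. So the
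components of its inverse image occur in $U$ with multiplicity not divisible
by $N$, and they are components of $(p\times1)^*D$ or of $(q\times1)^*D$. Its image
in $\P^1\times Y$ is thus the image of a component of $D$ under $\pi_1\times\mu$.
It follows that $b\leq n\epsilon$.

By adjunction, the number of points of $\P^1$ over which $Z$ is not \'etale is at
most:
$$2ab+b\,(2g(Y)-2)\,\leq\,2n\epsilon\,(2n^2\eta+n\eta)\,\leq\,18n^5\epsilon^4
\,=\,2\tau/n^2$$
By~(\ref{eq:many}), there is a point $t\in M$ such that $Z$ is \'etale over
$\pi_1p(t)$. Since $u'$ is a union of components of $\Gamma\times_{\P^1}Z$, it is
\'etale over $t$. So at each point of $u'$ over $t$, the coefficient of $u(t)$ is
not divisible by $N$. This contradicts~(\ref{eq:special}). Hence $u$, and
therefore $U$, is divisible by $N$, and~(\ref{eq:congruence}) follows.

Choose in each residue class modulo $N$ a representative of least absolute
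value. Let $\bar D$ be obtained from $D$ by replacing every multiplicity with
its representative. By~(\ref{eq:congruence}), the divisor $\bar D(x)$ is constant
as $x$ runs through a general fibre of $\nu$. We thus have:
$$D\,=\,ND_1+(\nu\times1)^*D_X\qquad\quad|D_1|\leq\epsilon\,,\quad
|D_X|\leq\epsilon$$
Put $\varphi_1:=\varphi-[D_1]$, so that $N\varphi_1=[D_X]\nu_*$. The map
$t\mapsto\varphi_1(p(t)-q(t))$ takes values in the $N$-torsion of $J_2$ and vanishes
on $M$. As $\Gamma$ is connected, it is identically zero. Hence
$\varphi_1=\varphi_X\nu_*$ for a homomorphism $\varphi_X\colon JX\to J_2$, and
$N\varphi_X=[D_X]$.

The data $(X,\pi',D_X,\varphi_X)$ satisfy the hypotheses with the same $n$, $N$
and $\epsilon$, and $\deg\pi'<\deg\pi_1$. After fewer than $n$ such steps we reach
a curve of genus at most $\tau$. There Lemma~\ref{lem:theta} represents the
remaining homomorphism with degrees at most $\epsilon^2\tau$. Pulling all these
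correspondences back to $C_1\times C_2$ and adding them, we obtain $D'$ with
$|D'|\leq n(n\epsilon+\epsilon^2\tau)\leq10\,n^8\epsilon^6$.
\end{proof}

\begin{thm}\label{thm:main}
Let $C_1,C_2$ be curves of gonality at most $n$, and let
$\varphi\colon J_1\to J_2$ be a homomorphism with $\|\varphi\|^2\leq B$. Then
$\varphi=[D]$ for a correspondence $D$ with:
$$|D|\,\leq\,\delta(n,B)\,=\,n^{74}B^{12}$$
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:first}, and then Proposition~\ref{prop:second} with
$s=2n^4B$ and $B'=n^2B$. We find that $n_1n_2\varphi$ is induced by a
correspondence whose degrees are at most $\epsilon:=5n^8B^2$. Now apply
Proposition~\ref{prop:division}, and note that $10\cdot5^6<2^{18}\leq n^{18}$.
\end{proof}

\section{Curves with prescribed endomorphisms}

\begin{thm}\label{thm:congruence}
Let $\pi\colon C\to\P^1$ be any covering of degree $n$ and genus $g$. Let
$\varphi\in\End(JC)$ satisfy $\|\varphi\|^2\leq B$, and let $P\in\Z[t]$ be its
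minimal polynomial, of degree $\kappa$. If
$$g\,>\,n\,\big(2\,\delta(n,B)\big)^\kappa$$
then $P$ has a root modulo some prime number dividing $n$.
\end{thm}

\begin{proof}
Put $\delta:=\delta(n,B)$ and write $\varphi=[D]$ with $|D|\leq\delta$. Form the
correspondence $E:=P(D)$, where powers are taken for composition and
$D^0=\Delta$. The roots of $P$ have absolute value at most $\sqrt B\leq\delta$, so
$|E|_1\leq\eta:=(2\delta)^\kappa$. Moreover $[E]=0$.

By Lemma~\ref{lem:CS}, a general $E(x)$ is a pull-back by a covering $\mu$ whose
degree is at least $2$ and divides $n$. Hence the integer
$\deg_1E=P(\deg_1D)$ is divisible by $\deg\mu$.
\end{proof}

Let $R$ be an order in a totally real field or in a CM field. We say that a
curve $C$ \emph{has multiplication by $R$} if there is a unital embedding
$R\subset\End(JC)$ on which the Rosati involution is complex conjugation. Each
$\varphi\in R$ then commutes with $\varphi^\dagger$. So $\|\varphi\|$ is the largest
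absolute value of a conjugate of $\varphi$, and it does not depend on $C$.

\begin{cor}\label{cor:quadratic}
Let $R$ be the quadratic order of discriminant $d$, real or imaginary. Assume
that every prime dividing $n$ is inert in $R$. Then an $n$-sheeted covering of
$\P^1$ with multiplication by $R$ has genus at most $4n^{149}|d|^{24}$.
\end{cor}

\begin{proof}
Write $R=\Z[\varphi]$, with $\varphi=\frac12\sqrt d$ or $\frac12(1+\sqrt d)$. Then
$\|\varphi\|^2\leq|d|$, and the minimal polynomial of $\varphi$ has no root modulo an
inert prime.
\end{proof}

\begin{exam}\label{exam:dihedral}
The primes $2$, $3$ and $7$ are inert in $\Z[\frac{1+\sqrt5}2]$. Curves with
multiplication by this ring and gonality $2,3,4,6,7,8$ or $9$ therefore have
bounded genus.

Gonality $5$ is a true exception. Let $\ell$ be an odd prime, and consider a
dihedral covering of $\P^1$ of order $2\ell$ whose local monodromies are
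involutions. Its quotient by an involution has degree $\ell$ over $\P^1$ and has
multiplication by $\Z[2\cos\frac{2\pi}\ell]$ (see~\cite{El}). The number of branch
points, and hence the genus, can be arbitrarily large. The minimal polynomial
of $2\cos\frac{2\pi}\ell$ has the root $2$ modulo $\ell$, as
Theorem~\ref{thm:congruence} requires.
\end{exam}

\section{Hurwitz schemes of simple coverings}

\begin{defn}
A covering $\pi\colon C\to\P^1$ of degree at least $2$ is called simple if all its
local monodromies, with at most one exception, are transpositions.
\end{defn}

This includes the classical Hurwitz schemes and all hyperelliptic curves. It
also allows one distinguished fibre of arbitrary type $(e_1,\dots,e_r)$, as
in~\cite{MP}. The monodromy group of a simple covering is transitive and
generated by transpositions, so it is the full symmetric group. By the
Riemann--Hurwitz formula, more than $2g(C)$ of its branch points have a
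transposition as local monodromy.

Let $\Pi:=\pi_1\times\pi_2\colon C_1\times C_2\to\P^1\times\P^1$. Let $Z$ be an
irreducible correspondence on $\P^1\times\P^1$, of degrees $(a,b)$, and let $W$ be
its normalization. Since $g(W)\leq(a-1)(b-1)$:
\begin{equation}\label{eq:ramW}
\text{both maps $W\to\P^1$ have total ramification less than $2ab$.}
\end{equation}
Let $\Omega$ be an algebraic closure of the function field of $\P^1$. Let
$(x_1,x_2)\in Z(\Omega)$ be a generic point, and let $F_{x_i}\subset C_i(\Omega)$ be
the fibre of $\pi_i$ over $x_i$. The components of the reduced divisor $\Pi^*Z$
correspond to the orbits of $G_Z:=\Gal(\Omega/\C(x_1,x_2))$ on
$F_{x_1}\times F_{x_2}$.

\begin{defn}
A link over $Z$ is a component $T$ of $\Pi^*Z$ whose orbit is the graph of a
bijection $F_{x_1}\to F_{x_2}$.
\end{defn}

Thus a link is an isomorphism between the pull-backs of $\pi_1$ and $\pi_2$ to
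$W$. It has the same degrees as $Z$, and it can exist only if $n_1=n_2$. For
hyperelliptic curves $y^2=f_i(x_i)$, there is a link over $Z$ exactly when
$f_1(x_1)f_2(x_2)$ is a square in $\C(Z)$.

\begin{lem}\label{lem:monodromy}
Let $\pi\colon C\to\P^1$ be simple, and let $K\subset\Omega$ be a finite extension of
$\C(x)$ with at most $2g(C)$ branch points. Then $\Gal(\Omega/K)$ acts on $F_x$
through the full symmetric group.
\end{lem}

\begin{proof}
We may replace $K$ with its Galois closure, which has the same branch points.
The image of $\Gal(\Omega/K)$ is then a normal subgroup of the symmetric group.
It contains the local monodromy of $\pi$ at every point where $K$ is
unramified, and hence it contains a transposition.
\end{proof}

\begin{lem}\label{lem:components}
Let $\pi_1,\pi_2$ be simple and assume that $g_1,g_2\geq ab$. Then either $\Pi^*Z$
is irreducible, or it is the sum of a link $T$ and of one other component
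$T^c$. In the first case $[\Pi^*Z]=0$, and in the second $[T^c]=-[T]$. The
component $T^c$ is a link only when $n_1=2$.
\end{lem}

\begin{proof}
By~(\ref{eq:ramW}) and Lemma~\ref{lem:monodromy}, the group $G_Z$ acts on each
$F_{x_i}$ through the full symmetric group. Each permutation representation is
therefore the sum of the trivial one and of an irreducible one, $L_i$. There is
one orbit on $F_{x_1}\times F_{x_2}$ if $L_1\not\simeq L_2$, and there are two if
$L_1\simeq L_2$.

In the second case $n_1=n_2$, and the two actions have the same character. They
differ by an automorphism of the symmetric group which preserves the number of
fixed points. Such an automorphism preserves transpositions, so it is inner.
Hence one orbit is the graph of a bijection, and the other has $n_1(n_1-1)$
elements. Finally, $[\Pi^*Z]$ factors through the Jacobian of $\P^1$, and so it is
zero.
\end{proof}

\begin{thm}\label{thm:links}
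Let $\pi_1,\pi_2$ be simple coverings of degrees at most $n$, and assume that
$g_1,g_2>n^2\delta(n,B)^2$. Let $\varphi\colon J_1\to J_2$ be a non-zero homomorphism
with $\|\varphi\|^2\leq B$. Then $n_1=n_2$ and:
$$\varphi\,=\,\sum_j c_j\,[T_j]\qquad c_j\in\Z$$
where the $T_j$ are links over distinct curves $Z_j\subset\P^1\times\P^1$, whose
degrees $(a_j,b_j)$ satisfy:
$$\sum_jc_j^2a_j\,\leq\,B\qquad\qquad\sum_jc_j^2b_j\,\leq\,B$$
\end{thm}

\begin{proof}
Put $\delta:=\delta(n,B)$ and write $\varphi=[D]$ with $|D|\leq\delta$. The image
under $\Pi$ of a component of $D$ has degrees at most $n\delta$, so
Lemma~\ref{lem:components} applies to it. Discard the components of the form
$\Pi^*Z$, and replace each $T^c$ with $-T$. This does not increase $|D|$, and it
leaves $D=\sum c_jT_j$ with links over distinct curves. As $\varphi\neq0$, some link
occurs, and so $n_1=n_2$.

The part of $D^t\circ D$ lying over the diagonal of $\P^1\times\P^1$ is
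$(\sum c_j^2a_j)\,\Delta$. Let $S$ be any other component, of degrees $(a,b)$. Then:
$$0\,\leq\,S\cdot\Delta\,\leq\,S\cdot(\pi_1\times\pi_1)^*\Delta_{\P^1}\,\leq\,n(a+b)$$
and~(\ref{eq:intersection}) gives $|\tr[S]|\leq n(a+b)$. Since
$|D^t\circ D|\leq\delta^2$, we obtain:
$$2g_1\sum_jc_j^2a_j-2n\delta^2\,\leq\,\tr(\varphi^\dagger\varphi)\,\leq\,2g_1B$$
As $g_1>n\delta^2$, the integer $\sum c_j^2a_j$ is at most $B$. The other inequality
follows in the same way from $D\circ D^t$.
\end{proof}

For $n\geq3$ the links have a further property, which fails for double
coverings.

\begin{lem}\label{lem:composition}
Let $\pi_1,\pi_2,\pi_3$ be simple coverings of degree $n\geq3$. Let
$T\subset C_1\times C_2$ and $T'\subset C_2\times C_3$ be links with
$|T|\,|T'|\leq\epsilon$, and assume that $g_1\geq2\epsilon^2$. Then $T'\circ T$ is a sum
of links.
\end{lem}

\begin{proof}
Let $Z,Z'$ be the curves over which $T,T'$ lie. Let $K\subset\Omega$ be generated over
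$\C(x)$ by all $x'\in Z(x)$ and all $x''\in Z'(x')$. By~(\ref{eq:ramW}), applied to $Z$
and to the components of $Z'\circ Z$, it has fewer than $4\epsilon^2$ branch points.
So $\Gal(\Omega/K)$ acts on $F_x$ through the full symmetric group.

Each path $(x,x',x'')$ gives a bijection $F_x\to F_{x''}$ which is equivariant for
$\Gal(\Omega/K)$. The symmetric group has trivial centre for $n\geq3$, so this
bijection depends only on $x''$. It is therefore equivariant for
$\Gal(\Omega/\C(x,x''))$, and it defines a link. The correspondence $T'\circ T$ is the
sum of these links, each counted with the number of paths.
\end{proof}

\begin{thm}\label{thm:disjoint}
Let $\pi_1\colon C_1\to\P^1$ be a simple covering of degree $n_1$ and genus $g$, where
$3\leq n_1\leq n$.
\begin{enumerate}
\item Let $\varphi\in\End(J_1)$ satisfy $\|\varphi\|^2\leq B$, and let $\kappa$ be the
degree of its minimal polynomial $P$. If $g>\delta(n,B)^{4\kappa}$, then $P$ has an
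integer root.
\item Let $\pi_2\colon C_2\to\P^1$ be a simple covering of degree at most $n$ and genus
$g$. Let $\varphi\colon J_1\to J_2$ be an isogeny with $\varphi^*\theta_2=\ell\,\theta_1$.
If $g>\delta(n,\ell)^8$, then $\ell$ is a perfect square.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\delta$ for $\delta(n,B)$ in (1) and for $\delta(n,\ell)$ in (2). We may assume that
$\varphi\neq0$. By Theorem~\ref{thm:links}, $\varphi=[D]$ for an integral combination $D$
of links with $|D|\leq\delta$. Set $E:=P(D)$ in case (1), and $E:=D^t\circ D-\ell\Delta$ in
case (2). In both cases $[E]=0$. The diagonal is a link, so $E$ is a combination of
links by Lemma~\ref{lem:composition}.

Apply Lemma~\ref{lem:CS}, with $\eta=(2\delta)^\kappa$ in case (1) and $\eta=2\delta^2$ in
case (2). It gives a covering $\mu$ of degree at least $2$ through which $\pi_1$
factors. Since the monodromy of $\pi_1$ is primitive, $\mu=\pi_1$. So a general $E(x)$
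is a combination of fibres of $\pi_1$.

However, by Lemma~\ref{lem:components} there is at most one link over each curve $Z$
which occurs. Hence the support of $E(x)$ contains at most one point of each fibre.
We conclude that $E=0$ as a divisor. Taking $\deg_1$, we get $P(\deg_1D)=0$ in case (1),
which proves that part. In case (2) we get:
$$\deg_1D\cdot\deg_2D\,=\,\ell$$

It remains to check that each link $T$ occurring in $D$ has equal degrees $a=b$. The
normalization of $T$ is the normalized pull-back of $C_i$ to $W$, for $i=1$ and for
$i=2$. By~(\ref{eq:ramW}), its total ramification over each $C_i$ is less than $2nab$.
The Riemann--Hurwitz formula then gives:
$$|a-b|\,(2g-2)\,<\,2nab\,\leq\,2n\delta^2$$
and so $a=b$. Therefore $\ell=(\deg_1D)^2$.
\end{proof}

\begin{cor}\label{cor:loci}
Let $n\geq3$, and let ${\mathcal H}_{g,n}\subset{\mathcal A}_g$ be the set of Jacobians of
simple $n$-sheeted coverings of $\P^1$ of genus $g$.
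\begin{enumerate}
\item Let $R\neq\Z$ be an order in a totally real field or in a CM field. For all $g$
larger than an explicit bound depending only on $n$ and $R$, no point of
${\mathcal H}_{g,n}$ has multiplication by $R$.
\item Let $\ell$ be a prime. For $g>(n^{74}\ell^{12})^8$, no two points of
${\mathcal H}_{g,n}$, distinct or not, are related by an $(\ell,\dots,\ell)$-isogeny.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply the first part of Theorem~\ref{thm:disjoint} to a fixed element of $R$ not
in $\Z$. Its minimal polynomial is irreducible of degree at least $2$. Statement (2) is a
case of the second part.
\end{proof}

\section{Final Remarks}

The hypotheses of Theorem~\ref{thm:disjoint} cannot be dropped. For $n=2$, Mestre
(\cite{Me}) constructs $(2,\dots,2)$-isogenous hyperelliptic Jacobians in every genus, and
hyperelliptic Jacobians with multiplication by $\Z[\sqrt2]$ in every even genus. His
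isogenies are induced by a single link of degrees $(2,2)$, so the bounds of
Theorem~\ref{thm:links} are attained. Example~\ref{exam:dihedral} shows that simplicity is
needed as well.

An $n$-sheeted covering of a curve of genus $g_0$ has gonality at most $n(g_0+1)$. So
Theorem~\ref{thm:main} applies to all the Hurwitz schemes of~\cite{MP} once $n$ and $g_0$
are fixed, and not only to coverings of the line.

No attempt has been made to optimize the exponents in $\delta(n,B)$. In any case, our
results improve on Lemma~\ref{lem:theta} only when the gonality and the norm are less than
a small power of the genus. We do not know whether Theorem~\ref{thm:main} remains true, for
some bound depending only on $n$ and $B$, when just one of the two curves is assumed to
have gonality at most $n$. Nor do we know whether there is a bound depending on $B$ alone.

\end{document}
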